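\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bet}{\bm{\eta}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\un}{\ \mathrm{kg^2m^2s^{-2}}}

\begin{document}

\title{Noncommutative Momenta in Free Flight and in the Solar Gravitational Well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We examine the phase-space noncommutative model previously tested with neutrons in the gravitational quantum well, and apply it to two systems of astronomical size. For a free particle, we derive an exact relation showing that the momentum commutator $\eta$ delays the arrival from a distant source at least as much as a mass proportional to the distance would. For a planet, we show that the Sun's motion through the preferred frame enhances the perihelion precession due to $\eta$ by a factor of several hundred. The Earth's orbit and the neutrinos of SN~1987A then bound all three components of $\eta$ using fermions alone, giving $\sqrt{\eta}\lesssim6\times10^{-14}\ \mathrm{eV/c}$. This is ten orders of magnitude below the quantum well limit and, in $\eta$, thirty times below the best limit for nucleons, which covers one component. If photons obey the same algebra, two fast radio bursts give $\sqrt{\eta}\lesssim2.4\times10^{-23}\ \mathrm{eV/c}$, ten orders of magnitude below the best limit obtained with photons. We also discuss species-dependent parameters and the correction to Planck's constant.
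\end{abstract}

\maketitle

\section{Introduction}

The idea that coordinates may fail to commute goes back to Snyder \cite{Snyder}, and it returned to prominence when noncommutative spaces were found in the low-energy limit of string theory \cite{Seiberg}. In Noncommutative Quantum Mechanics (NCQM), one often lets the momenta fail to commute as well \cite{Nair}. The model then contains a fundamental length, $\sqrt{\theta}$, and a fundamental momentum, $\sqrt{\eta}$, and both must be constrained by experiment.

Bertolami, Rosa, Arag\~ao, Castorina and Zappal\`a \cite{GQW} used the energy levels of neutrons bouncing on a mirror \cite{Nesvizhevsky} to find $|\eta|\lesssim1.8\times10^{-61}\un$, that is, $\sqrt{\eta}\lesssim1\ \mathrm{meV/c}$. They estimated that the neutron lifetime would stop this method near $1\ \mu\mathrm{eV/c}$. Their calculation was reproduced analytically in Ref.~\cite{Banerjee}, and the hydrogen spectrum later gave $\sqrt{\eta}\lesssim2.26\ \mu\mathrm{eV/c}$ \cite{Queiroz}.

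The strongest limits known to us come from astronomy. Leal and Bertolami \cite{Leal} applied the algebra to massless particles and obtained $\sqrt{\eta}\lesssim10^{-12}\ \mathrm{eV/c}$ from gamma-ray burst data. Gnatenko and Tkachuk \cite{GT} used the perihelion of Mercury to bound the component of $\eta$ normal to its orbit. For nucleons they found
\begin{equation}\label{record}
|\eta|\le3.3\times10^{-80}\un ,
\end{equation}
or $\sqrt{\eta}\le3.4\times10^{-13}\ \mathrm{eV/c}$.\footnote{This is Eq.~(64) of the preprint. The abstract of the journal version quotes $10^{-83}\un$. We read that figure as the nucleon limit rescaled to the electron under the hypothesis $\eta\propto m$ of the same work, which gives $1.8\times10^{-83}\un$. We compare with both numbers in section V.}

In this work, we improve on these limits by means of two effects. The first is that $\eta$ bends the path of a free particle. The speed is unchanged, but the travel time acquires an energy-dependent excess that grows as the cube of the distance. The second is that the Sun and the Earth have different compositions and move together through the preferred frame at $370\ \mathrm{km/s}$, so that $\eta$ accelerates them differently. The planetary effect mostly tests the component of $\eta$ normal to the ecliptic. SN~1987A lies near the ecliptic pole and tests the other two.

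Several ingredients are borrowed. The analogy between $\eta$ and a magnetic field is standard \cite{Nair,GQW}. The free trajectories and the addition rule for composite bodies can be found in Ref.~\cite{GT}, and violations of the equivalence principle by $\eta$ in the Sun--Earth--Moon system were studied in Ref.~\cite{GTmoon}. Delays from magnetic bending have been used to bound the electric charges of the neutrino \cite{Barbiellini} and the photon \cite{Cocconi}, and radio bursts have been used to bound the photon mass \cite{Wu}. The response of an orbit to a uniform differential acceleration is a known test of gravity \cite{Damour}. To our knowledge, neither the delay nor the velocity-enhanced precession has been used to constrain $\eta$ before.

The paper has four further sections. Section II sets out the model and derives the time of flight and the precession. Section III describes the systems in the commutative case and collects the published measurements. Section IV obtains the bounds. Section V compares them with earlier work and discusses their limitations.

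\section{Noncommutative Quantum Mechanics}

The spatial part of the algebra of Ref.~\cite{GQW} is
\begin{align}\label{algebra}
[x_i,x_j]&=i\theta_{ij},\nonumber\\
[p_i,p_j]&=i\eta_{ij}\equiv i\epsilon_{ijk}\eta_k,\nonumber\\
[x_i,p_j]&=i\hbar(\delta_{ij}+\sigma_{ij}),
\end{align}
with $\sigma_{ij}=\theta_{ik}\eta_{jk}/4\hbar^2$. The parameter of the planar model is one component of the vector $\bet$, and from now on we write $\eta=|\bet|$. Following Ref.~\cite{GQW}, we set the time components $\theta^{0i}$ and $\eta^{0i}$ to zero and take the parameters to be fixed in the frame of the Cosmic Microwave Background (CMB). We impose both conditions in that frame. We also keep the conservative estimate $\theta\lesssim10^{-30}\ \mathrm{m^2}$.

The entries of $\sigma$ are of the order of $\xi=\theta\eta/4\hbar^2$, which is below $10^{-23}$ \cite{GQW}. The substitution $\mathbf{x}\to(1+\sigma)^{-1}\mathbf{x}$ removes $\sigma$ and changes distances only by this fraction, so we set $\sigma=0$. Hamiltonians are written directly in the variables of Eq.~(\ref{algebra}). To leading order, the prescription of Ref.~\cite{GQW} differs from this only by the sign of $\bet$ \cite{Banerjee}, on which no bound depends.

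One must also say which particles obey the algebra. We keep two hypotheses apart.

(F) The neutron, proton, electron and neutrino share the same $\bet$, while photons are unaffected. The sign assigned to antineutrinos does not matter.

(U) The same $\bet$ holds for every particle, including the photon.

Hypothesis (U) is the literal reading of Eq.~(\ref{algebra}) as a property of phase space, and the algebra is applied to photons in Ref.~\cite{Leal}. Hypothesis (F) is needed because a field theory may well exempt a particle that is its own antiparticle. Species-dependent values are also considered below.

Consider first a free particle, with $H=(c^2\mathbf{p}^2+m^2c^4)^{1/2}$ and $m\ge0$. Since $H$ does not contain $\mathbf{x}$, the parameter $\theta$ drops out of the Heisenberg equations. The operators $K_i=p_i-\eta_{ij}x_j/\hbar$ satisfy $[K_i,p_l]=i\eta_{il}-i\eta_{il}=0$, so they are conserved. Hence
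\begin{equation}\label{conserved}
\mathbf{p}(t)-\mathbf{p}(0)=\frac{1}{\hbar}\,[\mathbf{x}(t)-\mathbf{x}(0)]\times\bet
\end{equation}
holds as an operator identity. The modulus $p$ of the momentum is conserved too. A particle can therefore reach us from a source at distance $D$ in the direction $\mathbf{n}$ only if
\begin{equation}\label{range}
|\bet\times\mathbf{n}|\le\frac{2\hbar p}{D}.
\end{equation}

The eigenvalues of the part of $\mathbf{p}^2$ transverse to $\bet$ are spaced by $2\eta$. Quantum corrections to the trajectory are thus of relative order $\eta/p^2$, as is the spin term of a Dirac particle, and they will be negligible. In terms of the path length $s$, Eq.~(\ref{conserved}) reads $d\mathbf{p}/ds=\hat{\mathbf{p}}\times\bet/\hbar$. The path is a helix, whose tangent keeps a fixed angle $\alpha$ with $\bet$ and turns about it through the angle $2u$, where
\begin{equation}\label{u}
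u=\frac{\eta s}{2\hbar p}.
\end{equation}
Let $\psi$ be the angle between $\bet$ and the straight line from source to observer. The displacements along and across $\bet$ are
\begin{equation}
D\cos\psi=s\cos\alpha,\qquad
D\sin\psi=s\sin\alpha\,\frac{|\sin u|}{u}.
\end{equation}
For $\sin\psi\neq0$, eliminating $\alpha$ gives
\begin{equation}
s^2-D^2=D^2\sin^2\psi\left(\frac{u^2}{\sin^2u}-1\right).
\end{equation}
Dividing by $s^2$ and using Eq.~(\ref{u}), we obtain the exact relation
\begin{equation}\label{exact}
1-\frac{D^2}{s^2}=3F(u)\,\frac{m_\eta^2c^2}{p^2},
\end{equation}
where
\begin{equation}\label{meta}
F(u)\equiv\frac{1}{\sin^2u}-\frac{1}{u^2},\qquad
m_\eta c\equiv\frac{|\bet\times\mathbf{n}|\,D}{\sqrt{12}\,\hbar}.
\end{equation}

The partial fraction expansion of $1/\sin^2u$ gives
\begin{equation}
F(u)=\sum_{j=1}^{\infty}\frac{2(j^2\pi^2+u^2)}{(j^2\pi^2-u^2)^2}.
\end{equation}
Every term increases on $0\le u<\pi$, and $F(0)=1/3$. For $u\ge\pi$, one has $F\ge1-\pi^{-2}>1/3$. Therefore, however many turns the helix makes,
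\begin{equation}\label{always}
1-\frac{D^2}{s^2}\ge\frac{m_\eta^2c^2}{p^2}.
\end{equation}
A massless particle thus never arrives earlier than an ordinary particle of mass $m_\eta$ and the same energy.

We need two further consequences of Eq.~(\ref{exact}). For $u\ll1$ and $p\gg mc,\,m_\eta c$, the travel time is given by
\begin{equation}\label{delay}
t-\frac{D}{c}=\frac{D}{2c}\,\frac{(m^2+m_\eta^2)c^2}{p^2},
\end{equation}
up to relative corrections of order $u^2$ and $(m^2+m_\eta^2)c^2/p^2$. Next, take two massless particles from the same source, with $p_1<p_2$ and $u_2\le u_1<\pi$. Then $F(u_1)\ge F(u_2)\ge1/3$, and subtracting the two instances of Eq.~(\ref{exact}) gives
\begin{equation}
\frac{D^2}{s_2^2}-\frac{D^2}{s_1^2}\ge m_\eta^2c^2\left(\frac{1}{p_1^2}-\frac{1}{p_2^2}\right).
\end{equation}
Since $s_1\ge s_2\ge D$, the left-hand side is at most $2(s_1-s_2)/D$. It follows that
\begin{equation}\label{sweep}
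t_1-t_2\ge\frac{|\bet\times\mathbf{n}|^2D^3}{24\hbar^2c}\left(\frac{1}{p_1^2}-\frac{1}{p_2^2}\right).
\end{equation}

These results carry over to photons in a spatially flat expanding universe. In conformal time and comoving variables, the Hamiltonian is again $c|\mathbf{p}|$. The Jacobi identity for three momenta requires $\partial_{[\mu}\eta_{\nu\rho]}=0$, so that $\eta_{0i}=0$ makes the comoving components $\eta_{ij}$ independent of time. The formulas above then hold with $D$ and $s$ comoving, and with $p$ and $\bet$ taking their present values.

We now turn to a planet in the Sun's gravitational well. Each constituent $a$ of a body obeys $\dot{\mathbf{p}}_a=\mathbf{F}_a+\dot{\mathbf{x}}_a\times\bet_a/\hbar$. Summing over $a$, the center of mass $\mathbf{R}$ of a body of mass $M$ in a gravitational field $\mathbf{g}$ satisfies\footnote{We drop a term involving the rate of change of the offset between $\mathbf{R}$ and the $\eta$-weighted centroid, which vanishes for a spherically stratified body. We also drop $\theta$. Its relative effect on an orbit of frequency $\Omega$ is of order $m_n\theta\Omega/\hbar$, a few times $10^{-30}$ for the Earth, whereas the data are sensitive to $4\times10^{-12}$.}
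\begin{equation}\label{cm}
\ddot{\mathbf{R}}=\mathbf{g}+\dot{\mathbf{R}}\times\bom,\qquad
\bom=\frac{1}{M\hbar}\sum_a\bet_a .
\end{equation}
To include species-dependent models, let $\bet$ denote the neutron's parameter and write $\bet_p+\bet_e=\lambda\bet$. Hypotheses (F) and (U) both have $\lambda=2$. For a neutral body with $A$ nucleons and $Z$ protons,
\begin{equation}\label{q}
\bom=\frac{q\,\bet}{m_u\hbar},\qquad q=b+(\lambda-1)y,
\end{equation}
where $m_u$ is the atomic mass unit, $b=Am_u/M$ and $y=Zm_u/M$.

The velocity in Eq.~(\ref{cm}) refers to the CMB frame. Let $\mathbf{V}$ be the velocity of the Sun in that frame, which is constant to better than one part in $10^4$, and let $\mathbf{r}=\mathbf{R}_\oplus-\mathbf{R}_\odot$. Subtracting the equations of the two bodies, we find
\begin{align}\label{relative}
\ddot{\mathbf{r}}&=-\frac{k\,\mathbf{r}}{r^3}+\dot{\mathbf{r}}\times\bom_\oplus+\mathbf{f},\nonumber\\
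\mathbf{f}&=\mathbf{V}\times(\bom_\oplus-\bom_\odot),
\end{align}
with $k=G(M_\odot+M_\oplus)$. To first order, the second term is the Coriolis acceleration of a rotating frame, and it turns the orbit rigidly at the Larmor rate $-\bom_\oplus/2$. This is the effect considered in Ref.~\cite{GT}. The uniform acceleration $\mathbf{f}$ is absent from that analysis.

To find its effect, define $\mathbf{L}=\mathbf{r}\times\dot{\mathbf{r}}$ and the eccentricity vector $\mathbf{e}=\dot{\mathbf{r}}\times\mathbf{L}/k-\mathbf{r}/r$, which points to the perihelion. Under the action of $\mathbf{f}$,
\begin{equation}
k\,\dot{\mathbf{e}}=\mathbf{f}\times\mathbf{L}+\mathbf{r}\,(\dot{\mathbf{r}}\cdot\mathbf{f})-\mathbf{f}\,(\dot{\mathbf{r}}\cdot\mathbf{r}).
\end{equation}
The average of $d(r_ir_j)/dt$ over a Kepler orbit vanishes, so $\langle r_i\dot r_j\rangle=\epsilon_{ijl}L_l/2$. Hence $\langle\dot{\mathbf{e}}\rangle=3\,\mathbf{f}\times\mathbf{L}/2k$. The perihelion advances at the rate $(\hat{\mathbf{L}}\times\hat{\mathbf{e}})\cdot\langle\dot{\mathbf{e}}\rangle/e=-3L\,\mathbf{f}\cdot\hat{\mathbf{e}}/2ke$. Moreover, $L/k=\sqrt{1-e^2}/v_0$, where $v_0$ is the circular speed at the semimajor axis. Adding the Larmor term, the total precession is
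\begin{equation}\label{precession}
\dot\varpi=-\frac{\bet\cdot\mathbf{w}}{m_u\hbar},
\end{equation}
where, with $\delta q=q_\oplus-q_\odot$,
\begin{equation}\label{w}
\mathbf{w}=\delta q\,\frac{3\sqrt{1-e^2}}{2e\,v_0}\;\hat{\mathbf{e}}\times\mathbf{V}+\frac{q_\oplus}{2}\,\hat{\mathbf{L}}.
\end{equation}
The first term is enhanced by $V/v_0$ and by $1/e$, which makes the nearly circular orbit of the Earth a sensitive probe.

\section{The Solar Gravitational Well and Times of Flight}

In the commutative case, the motion of the planetary perihelia is accounted for by General Relativity and the known bodies of the Solar System. Pitjeva and Pitjev \cite{Pitjeva} fitted additional precessions to the ranging and astrometric data of the EPM2011 ephemerides. For the Earth, they found
\begin{equation}
\dot\varpi=0.0019\pm0.0019\ \mathrm{mas/yr}.
\end{equation}
We allow the central value plus twice the uncertainty,
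\begin{equation}\label{varpi}
|\dot\varpi|\le0.0057\ \mathrm{mas/yr}=8.76\times10^{-19}\ \mathrm{s^{-1}}.
\end{equation}

The Earth's orbit has $e=0.01671$, $v_0=29.78\ \mathrm{km/s}$ and a perihelion longitude of $102.94^\circ$. The Sun moves at $V=369.8\ \mathrm{km/s}$ towards Galactic coordinates $(264.02^\circ,48.25^\circ)$ \cite{Planck}. In J2000 ecliptic axes, $\hat{\mathbf{L}}=(0,0,1)$ and
\begin{align}\label{vectors}
\hat{\mathbf{e}}&=(-0.2239,\ 0.9746,\ 0),\nonumber\\
\hat{\mathbf{V}}&=(-0.9708,\ 0.1422,\ -0.1934).
\end{align}

The quantities $b$ and $y$ follow from the atomic masses:
\begin{center}
\begin{tabular}{ccccccc}
\hline\hline
 & H & He & O & Mg & Si & Fe\\
\hline
$10^3(b-1)$ & $-7.76$ & $-0.65$ & $0.32$ & $0.62$ & $0.82$ & $1.16$\\
$y$ & $0.992$ & $0.500$ & $0.500$ & $0.494$ & $0.498$ & $0.466$\\
\hline\hline
\end{tabular}
\end{center}
By mass, the Earth is about $32\%$ iron, $30\%$ oxygen, $16\%$ silicon and $15\%$ magnesium \cite{McDonough}. This gives $b_\oplus=1.00075\pm0.0001$ and $y_\oplus=0.487\pm0.003$, with margins that cover the minor elements and the Moon. The Sun formed with a hydrogen mass fraction near $0.71$ \cite{Bahcall} and has since burnt between $3\%$ and $4\%$ of its mass. We take a mean fraction of $0.68\pm0.03$ and treat the remainder as helium, so that $b_\odot=0.9945\pm0.0002$ and $y_\odot=0.835\pm0.015$. Thus
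\begin{align}\label{dq}
\delta q&=\delta b-(\lambda-1)\,\delta y,\nonumber\\
\delta b&\equiv b_\oplus-b_\odot=0.0062\pm0.0003,\nonumber\\
\delta y&\equiv y_\odot-y_\oplus=0.348\pm0.018 .
\end{align}

The second system is the burst of antineutrinos from SN~1987A \cite{SN}. It included events with energies near $10\ \mathrm{MeV}$ and arrived a few hours before the optical outburst, as expected from a core collapse \cite{Arnett}. The source lies at $D=50\ \mathrm{kpc}$, at right ascension $83.87^\circ$ and declination $-69.27^\circ$. In ecliptic axes, its direction is
\begin{equation}\label{nSN}
\mathbf{n}_0=(0.038,\ -0.049,\ -0.998).
\end{equation}
In the commutative case, a neutrino of energy $E$ is delayed by $(D/2c)(m_\nu c^2/E)^2$. Pagliaroli, Rossi-Torres and Vissani \cite{Pagliaroli} included this delay in a likelihood analysis of the Kamiokande-II, IMB and Baksan events. Leaving the emission parameters free, they obtained
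\begin{equation}\label{mnu}
m_\nu<5.8\ \mathrm{eV/c^2}\qquad(95\%\ \mathrm{CL}),
\end{equation}
in agreement with the earlier $5.7\ \mathrm{eV/c^2}$ of Ref.~\cite{Loredo}. The mass enters their likelihood through the delay alone.

The third system is a fast radio burst, a pulse of about a millisecond whose lower frequencies arrive later. The measured sweep is reported as a dispersion measure, DM, defined by
\begin{equation}\label{DM}
t_1-t_2=\mathcal{K}\,\mathrm{DM}\left(\frac{1}{\nu_1^2}-\frac{1}{\nu_2^2}\right),
\end{equation}
with $\mathcal{K}=4.149\times10^{15}\ \mathrm{s^{-1}\,cm^3\,pc^{-1}}$. In the commutative case, the sweep is due to plasma along the path. We use two bursts with identified host galaxies, both observed above $1.1\ \mathrm{GHz}$ \cite{Ryder,Ravi}:
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & FRB 20220610A & FRB 190523\\
\hline
Redshift $z$ & $1.016$ & $0.66$\\
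DM ($\mathrm{pc\,cm^{-3}}$) & $1458.15^{+0.25}_{-0.55}$ & $760.8\pm0.6$\\
Right ascension & $351.07^\circ$ & $207.07^\circ$\\
Declination & $-33.51^\circ$ & $+72.47^\circ$\\
$D$ (Gpc) & $\ge3.1$ & $\ge2.2$\\
\hline\hline
\end{tabular}
\end{center}
The lower limits on the comoving distances hold in a flat $\Lambda$CDM model with $H_0\le74\ \mathrm{km\,s^{-1}Mpc^{-1}}$ and $\Omega_m\le0.33$. The two directions satisfy $\mathbf{n}_1\cdot\mathbf{n}_2=-0.73$.

\section{Bounds on the NCQM parameters}

We begin with the bounds from fermions. Here light is taken to travel on straight lines. This is exact under (F). Under (U), it is ensured by the independent photon bound at the end of this section.

Inserting Eq.~(\ref{vectors}) into Eq.~(\ref{w}), we get
\begin{equation}\label{wnum}
\mathbf{w}=\delta q\,(-210,\ -48,\ 1019)+\frac{q_\oplus}{2}\,(0,0,1).
\end{equation}
With $m_u\hbar=1.751\times10^{-61}\ \mathrm{kg^2m^2s^{-1}}$, Eqs.~(\ref{precession}) and (\ref{varpi}) require
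\begin{equation}\label{earthgeneral}
|\bet\cdot\mathbf{w}|\le1.54\times10^{-79}\un .
\end{equation}
For $\lambda=2$, Eq.~(\ref{dq}) gives $\delta q\le-0.32$, so that $|\mathbf{w}|\ge332$. The Larmor term alone would give $0.74$. Hence
\begin{equation}\label{earth}
|\bet\cdot\hat{\mathbf{w}}|\lesssim4.7\times10^{-82}\un ,
\end{equation}
where $\hat{\mathbf{w}}=(0.202,\,0.046,\,-0.978)$ is $12^\circ$ from the south ecliptic pole.

The same substitution, always using the least favorable values in Eq.~(\ref{dq}), bounds the neutron's parameter in other models. In units of $\mathrm{kg^2m^2s^{-2}}$, the results are:
\begin{center}
\begin{tabular}{lccc}
\hline\hline
Model & $\lambda$ & $|\delta q|\ge$ & $|\bet\cdot\hat{\mathbf{w}}|\lesssim$\\
\hline
$\eta_n=\eta_p=\eta_e$ & $2$ & $0.32$ & $4.7\times10^{-82}$\\
$\eta_n=\eta_p=3\eta_e$ & $4/3$ & $0.103$ & $1.5\times10^{-81}$\\
$\bet_p+\bet_e=0$ & $0$ & $0.33$ & $4.5\times10^{-82}$\\
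$\eta\propto m$ for $n,p,e$ & $0.9992$ & $0.0061$ & $2.3\times10^{-80}$\\
\hline\hline
\end{tabular}
\end{center}
The second line gives quarks and electrons the same parameter, as in Ref.~\cite{GT}. In the last line, $\delta q$ survives because of nuclear binding energy. The axis of $\mathbf{w}$ is the same in all four cases to about one degree.

For the remaining components, we use SN~1987A. Let $\gamma$ be the angle between $\hat{\mathbf{w}}$ and $\mathbf{n}_0$. Eq.~(\ref{nSN}) gives $\cos\gamma>0.98$ and $\sin\gamma<0.2$. Splitting $\bet$ along and across $\mathbf{n}_0$, we have
\begin{equation}\label{geometry}
|\bet\cdot\mathbf{n}_0|\le\frac{|\bet\cdot\hat{\mathbf{w}}|+0.2\,|\bet\times\mathbf{n}_0|}{0.98}.
\end{equation}

Before applying Eq.~(\ref{delay}), we must show that $u\ll1$. For $\eta$ of the size allowed by the quantum well, $\eta/p^2<10^{-19}$, so the trajectories are classical. The optical outburst shows that the neutrinos took at most a day longer than light, out of $D/c=5.1\times10^{12}\ \mathrm{s}$. Eq.~(\ref{always}) then gives $m_\eta^2c^2/p^2<3.4\times10^{-8}$. At $p=10\ \mathrm{MeV/c}$, this means $|\bet\times\mathbf{n}_0|<3\times10^{-79}\un$. Together with Eqs.~(\ref{earth}) and (\ref{geometry}), it implies $\eta<4\times10^{-79}\un$, and so $u<2\times10^{-3}$ for all $p\ge5\ \mathrm{MeV/c}$.

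Eq.~(\ref{delay}) therefore applies. It is exactly the delay fitted in Ref.~\cite{Pagliaroli}, with $m_\nu^2$ replaced by $m_\nu^2+m_\eta^2$. The two contributions cannot cancel, so Eq.~(\ref{mnu}) implies $m_\eta<5.8\ \mathrm{eV/c^2}$. From Eq.~(\ref{meta}),
\begin{equation}\label{SNbound}
|\bet\times\mathbf{n}_0|\lesssim7.4\times10^{-82}\un .
\end{equation}
Eq.~(\ref{geometry}) now gives $|\bet\cdot\mathbf{n}_0|\lesssim6.4\times10^{-82}\un$. Adding the components in quadrature, we obtain, for any orientation of $\bet$,
\begin{align}\label{F}
\eta&\lesssim1.0\times10^{-81}\un ,\nonumber\\
\sqrt{\eta}&\lesssim6\times10^{-14}\ \mathrm{eV/c}\qquad(\mathrm{F}).
\end{align}

We now adopt hypothesis (U) and consider photons. To use Eq.~(\ref{sweep}), we must first exclude paths that complete a full turn. For two unit vectors, the largest eigenvalue of their Gram matrix is $1+|\mathbf{n}\cdot\mathbf{n}'|$, and so
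\begin{equation}\label{gram}
|\bet\times\mathbf{n}|^2+|\bet\times\mathbf{n}'|^2\ge(1-|\mathbf{n}\cdot\mathbf{n}'|)\,\eta^2 .
\end{equation}
The quasars 3C~9 and 3C~191 lie at $z\simeq2$, are $112^\circ$ apart, and are detected at $178\ \mathrm{MHz}$ \cite{Laing}. By Eq.~(\ref{gram}), at least one of them has $|\bet\times\mathbf{n}|\ge\eta/2$. Both are more than $3\ \mathrm{Gpc}$ away, so Eq.~(\ref{range}) gives
\begin{equation}\label{crude}
\eta\le\frac{4\hbar\,p_{178}}{3\ \mathrm{Gpc}}\simeq1.8\times10^{-93}\un ,
\end{equation}
where $p_{178}$ is the momentum of a $178\ \mathrm{MHz}$ photon. No comoving path is longer than the horizon, which is below $15\ \mathrm{Gpc}$. Above $1.1\ \mathrm{GHz}$, we thus have
\begin{equation}
u\le2\times\frac{15}{3}\times\frac{178}{1100}<\pi ,
\end{equation}
and also $\eta/p^2<10^{-27}$. The two ends of each burst's band arrive within seconds of each other, so their path lengths are practically equal and $u_2<u_1$. The conditions of Eq.~(\ref{sweep}) are all met.

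The plasma also delays the lower frequency more, so the measured sweep is an upper limit on the sweep due to $\bet$.\footnote{Gravitational bending adds no delay of first order in $\eta$. The first-order phase is a line integral along the unperturbed ray, and a gravitationally bent ray does not depend on the energy.} We attribute the whole sweep to noncommutativity, so that no model of the intergalactic medium is needed. Comparing Eqs.~(\ref{sweep}) and (\ref{DM}), with $p=2\pi\hbar\nu/c$, we find
\begin{equation}\label{FRBformula}
|\bet\times\mathbf{n}|\le2\pi\hbar^2\left(\frac{24\,\mathcal{K}\,\mathrm{DM}}{c\,D^3}\right)^{1/2}.
\end{equation}
For the two bursts, this gives
\begin{align}
|\bet\times\mathbf{n}_1|&\lesssim5.2\times10^{-101}\un ,\nonumber\\
|\bet\times\mathbf{n}_2|&\lesssim6.3\times10^{-101}\un .
\end{align}
Using Eq.~(\ref{gram}) with $1-|\mathbf{n}_1\cdot\mathbf{n}_2|=0.27$, we conclude that, for any orientation of $\bet$,
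\begin{align}\label{U}
\eta&\lesssim1.6\times10^{-100}\un ,\nonumber\\
\sqrt{\eta}&\lesssim2.4\times10^{-23}\ \mathrm{eV/c}\qquad(\mathrm{U}).
\end{align}
At this level, the bursts are displaced on the sky by a few milliarcseconds at most, which is consistent with the identification of their hosts.\footnote{A galaxy at $z=0.363$ lies near FRB~190523 \cite{Heintz}. If it were the host, the limit on $\eta$ would weaken by less than a factor of 2.}

\section{Discussion and outlook}

Eq.~(\ref{F}) applies to the neutron itself and lowers the limit of Ref.~\cite{GQW} on $\sqrt{\eta}$ by ten orders of magnitude. In terms of $\eta$, it is thirty times below Eq.~(\ref{record}), and it covers all three components. For the component nearly normal to the ecliptic, the gain over Eq.~(\ref{record}) is a factor of 70, or about 20 with the quark counting of Ref.~\cite{GT}. Under (U), Eq.~(\ref{U}) lowers the limit of Ref.~\cite{GQW} on $\sqrt{\eta}$ by nineteen orders of magnitude and that of Ref.~\cite{Leal} by ten. In terms of $\eta$, it is more than sixteen orders of magnitude below the figure of $10^{-83}\un$ quoted in Ref.~\cite{GT}.

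These comparisons use Eq.~(\ref{record}) as printed. However, the precession formula in the preprint of Ref.~\cite{GT}, taken from Ref.~\cite{Djemai}, exceeds the Larmor rate by the factor $4(1-e^2)^{3/2}/e^2$, which is about 89 for Mercury. With the Larmor rate, the same data give $3\times10^{-78}\un$, and our gains are larger by that factor.

If $\eta$ depends on the species, Eqs.~(\ref{dq}), (\ref{wnum}) and (\ref{earthgeneral}) still improve on the printed Eq.~(\ref{record}) for every $\lambda$ outside the interval $1.00<\lambda<1.04$, in which $\delta q$ nearly vanishes. When the neutron, proton and electron have $\eta\propto m$, the gain is modest. We find $2.3\times10^{-80}\un$ for the neutron and $1.3\times10^{-83}\un$ for the electron, against $3.3\times10^{-80}$ and $1.8\times10^{-83}$ in the same units. If $\eta$ were exactly proportional to the total mass of every body, binding energy included, then $\delta q=0$ and we claim no improvement.

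The planetary bound relies on the preferred frame being that of the CMB. It also uses a published precession from a fit that did not include the other orbital changes caused by $\mathbf{f}$. A dedicated fit of Eq.~(\ref{relative}) to the ranging data would remove this approximation. Meanwhile, tripling the allowance in Eq.~(\ref{varpi}) would weaken Eq.~(\ref{F}) by less than a factor of 2 in $\eta$. The neutrino bound inherits the emission model of Ref.~\cite{Pagliaroli}, whose authors find it insensitive to the values of the model's parameters.

The photon bound is by far the strongest, and it rests on the strongest hypothesis. Suppose that the sum of the $\bet_a$ must be conserved in reactions, like a charge. Then photons, which can be emitted singly, carry none, and only the fermion bounds survive. Hypothesis (F) is compatible with this requirement, since beta decay conserves the sum when the antineutrino carries $-\bet$.

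Within (U), the result depends little on the cosmological extension. One might hold the physical value of $\bet$ fixed in time instead of the comoving one. The bending rate along the path would then be reduced by at most $(1+z)^2$. For small angles, the excess path length is proportional to the variance of the bending angle along the path, so the limit on $\eta$ would weaken by at most a factor of $4.1$.

Our results also sharpen the limit on the correction to Planck's constant, $\hbar_{eff}=\hbar(1+\xi)$. With $\theta\lesssim10^{-30}\ \mathrm{m^2}$, the bound of Ref.~\cite{GQW}, $|\xi|\lesssim4\times10^{-24}$, becomes
\begin{align}
|\xi|&\lesssim3\times10^{-44}\qquad(\mathrm{F}),\nonumber\\
|\xi|&\lesssim4\times10^{-63}\qquad(\mathrm{U}).
\end{align}

Finally, we can return to the gravitational quantum well. Eq.~(\ref{relative}) also describes a neutron falling towards the Earth, with $|q_n-q_\oplus|\simeq0.5$ and a speed of at most $400\ \mathrm{km/s}$ relative to the CMB. Eq.~(\ref{F}) limits the change in its acceleration to $1.2\times10^{-15}\ \mathrm{m\,s^{-2}}$. The energy levels scale as $g^{2/3}$, so the ground state at $1.4\ \mathrm{peV}$ moves by at most about $10^{-28}\ \mathrm{eV}$. This is more than nine orders of magnitude below the resolution allowed by the neutron lifetime \cite{GQW}.

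To summarize, the Earth's orbit and the neutrinos of SN~1987A confine the fundamental momentum scale to below $6\times10^{-14}\ \mathrm{eV/c}$, and fast radio bursts lower this to $2.4\times10^{-23}\ \mathrm{eV/c}$ if photons share the algebra. Further progress can come from newer planetary ranging data and from large samples of localized bursts. In such samples, the dependence of the delay on $|\bet\times\mathbf{n}|^2D^3$ would allow it to be separated from the plasma contribution.

\end{document}
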